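\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Harnack's inequality with optimal constants]{Harnack's inequality with
optimal constants for degenerate quasilinear equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
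We study the degenerate quasilinear equations
$\dv A(x,u,\nabla u)=B(x,u,\nabla u)$ considered by Monticelli, Rodney and
Wheeden. We prove Harnack's inequality assuming only doubling, a Poincar\'e
inequality, and one cutoff function per ball with an $L^p$ gradient bound. Given
the third assumption, the first two are also necessary. When the structure is
homogeneous, we find the optimal dependence of the Harnack constant on the lower
order coefficients. The coefficient of the gradient may lie in the critical
Lebesgue space, and there the optimal dependence changes. For faster growth in
the gradient we reach the endpoint exponent, and we show that below the endpoint
the constant is polynomial in the norm of the solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General Comments}
This paper is about the sharp form of Harnack's inequality for weak solutions of
\begin{equation}\label{eq}
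\dv A(x,u,\nabla u)=B(x,u,\nabla u)
\end{equation}
in an open set $\Omega\subset\R^n$. Fix $1<p<\infty$ and a measurable, symmetric,
nonnegative definite matrix $Q(x)$ with $|Q|\in L^{p/2}_\loc(\Omega)$. Following
Monticelli, Rodney and Wheeden \cite{MRW1,MRW2}, we assume that
$A=\sqrt Q\,\tilde A$ and
\begin{equation}\label{struct}
\begin{cases}
\xi\cdot A(x,z,\xi)\ge a^{-1}|\sqrt Q\,\xi|^p-h|z|^\gamma-g,\\
|\tilde A(x,z,\xi)|\le a|\sqrt Q\,\xi|^{p-1}+b|z|^{\gamma-1}+e,\\
|B(x,z,\xi)|\le c\,|\sqrt Q\,\xi|^{\psi-1}+d|z|^{\delta-1}+f .
\end{cases}
\end{equation}
Here $a\ge1$ and $\gamma,\delta,\psi>1$ are constants, and $b,c,d,e,f,g,h$ are
nonnegative measurable functions of $x$. Suprema, infima and oscillations are
always essential ones, and a prime on an exponent denotes its conjugate.

We ask what must be assumed about $Q$, which exponents are admissible, and how
large the Harnack constant is. Consider the basic case $\gamma=\delta=\psi=p$.
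Let $\nu>p$ be a doubling exponent for the underlying quasimetric balls and let
$q>\nu$. We show that nonnegative solutions satisfy
$\sup(u+k)\le H\inf(u+k)$ on a ball of radius $r$, where $k$ measures $e,f,g$ in
the usual way and
\begin{equation}\label{model}
\log H= C\Big(1+\big(r^{p-1}\|b\|_{\nu/(p-1)}\big)^{1/p}+r\|c\|_q
+r\|d\|_{q/p}^{1/p}+r\|h\|_{q/p}^{1/p}\Big).
\end{equation}
The norms are averages over a fixed dilate of the ball. The critical case
$c\in L^\nu$ is also allowed. Then $r\|c\|_q$ is replaced by $(r\|c\|_\nu)^\nu$,
or by $r\|c\|_\nu$ if $c$ is the only nonzero coefficient. None of these powers
can be lowered.

\subsection{Some Known Results}
For $Q=I$, Harnack's inequality for \eqref{eq} is due to Serrin \cite{Se} and
Trudinger \cite{T}. Sawyer and Wheeden \cite{SW} developed an axiomatic theory
for degenerate linear equations. The result we improve is
\cite[Theorem 3.5]{MRW2}. In addition to doubling and a Poincar\'e inequality, it
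assumes a Sobolev inequality with gain $\sigma$, infinite nested sequences of
cutoff functions with gradients in $L^{s^*}$ for some $s^*>p\sigma'$, and two
further inequalities that give a product rule. It requires $c$ to be subcritical
and $\psi<p+1-1/\sigma$. Its constant has the form $C(CM)^{CM}$, where $M$
contains the norms of $b,c,d,h$ to powers at least $1,p,1,1$ and, if $\psi>p$, a
power of $\|u\|_{p\sigma}$. Stummel--Kato data, which we do not consider, are
treated in \cite{DF} for a weighted $p$-Poisson equation under stronger
geometric hypotheses.

For linear uniformly elliptic equations, Sirakov and Souplet
\cite[Theorem 2.1]{SS1} obtained a Harnack constant that is optimal for bounded
coefficients; see also \cite{SS2} and the remark after \cite[Theorem 8.20]{GT}.
On a fixed ball, with a drift in $L^q$ and a potential in $L^{q/2}$, $q>n$, the
logarithm of their constant contains the two norms to the powers $q/(q-n)$ and
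$q/(2q-2n)$. In \eqref{model} these powers are $1$ and $1/2$ for every $q>n$.
Linear equations with a drift in $L^n$ were studied by Safonov \cite{Sa}, Nazarov
and Ural'tseva \cite{NU}, and Mourgoglou \cite{Mo}. To our knowledge the optimal
constant in that case had not been found.

Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} characterized the parabolic
Harnack inequality by doubling and the Poincar\'e inequality. Elenius and
Kinnunen \cite{EK} recently extended this to a doubly nonlinear equation.
Eriksson-Bique \cite{EB} proved the resistance conjecture: for closed
$p$-energies, doubling, a Poincar\'e inequality and an upper capacity bound imply
a cutoff Sobolev inequality. Combined with work of Yang (see \cite{Y}), this gives
Harnack's inequality for $p$-harmonic functions in that setting. In the other
direction, \cite{Y} derives the Poincar\'e inequality from Harnack's inequality,
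doubling, two-sided capacity bounds and some further hypotheses. These papers
have no lower order terms, and the energy associated with $Q$ need not be
closable.

Several of our tools are borrowed. Lemma \ref{cut} adapts the Whitney blending
method of \cite{EB}, followed by an averaging argument as in \cite{AB}. Lemma
\ref{sob} uses Maz'ya's truncation method as in \cite{HK}. Lemma \ref{sub}
combines Moser's iteration with the slicing of a critical drift due to Bottaro
and Marina \cite{BM}; compare \cite{Mo}. The optimal constants come from Lemma
\ref{super}, an iteration of De Giorgi type for $\log u$ that replaces the
John--Nirenberg inequality.

\section{Technical Background and Hypotheses}

\subsection{Homogeneous Spaces}
Let $\rho$ be a symmetric quasimetric on $\Omega$, with
$\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$, and let
$B(x,r)=\{y\in\Omega:\rho(x,y)<r\}$. As in \cite{MRW2}, we assume that these balls
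are open and form a basis of Euclidean neighborhoods of $x$. We say that a
statement holds \emph{for small balls} if for each compact $E\subset\Omega$ there
is $R_E>0$ such that it holds for all $B(x,r)$ with $x\in E$ and $r<R_E$, with
constants independent of $E$. The doubling condition is
\begin{equation}\tag{D}\label{D}
|B(x,r)|\le C_0(r/s)^\nu|B(x,s)|,\qquad 0<s<r .
\end{equation}
Since $\nu$ may be increased, we always take $\nu>p$. We put
\[
\sigma=\frac{\nu}{\nu-p},\qquad\text{so that}\qquad
\frac1p=\frac1\nu+\frac1{p\sigma}.
\]

\subsection{The Poincar\'e Inequality and Cutoff Functions}
Write $Dv=\sqrt Q\,\nabla v$. For open $O\subset\Omega$, the space
$W^{1,p}_Q(O)$ is the closure in $L^p(O)\times L^p(O;\R^n)$ of those pairs
$(v,Dv)$, $v\in\Lip_\loc(O)$, that lie in this product. The second component of
an element need not be determined by the first. We nevertheless write $v$ for the
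pair, and we specify $Dv$ when it matters.

Given $u\in W^{1,p}_Q(O)$, we write $\tilde A$ and $B$ for the values of these
functions at $(x,u,\nabla u)$. We call $u$ a weak solution in $O$ if
\begin{equation}\label{weak}
\int_O(\tilde A\cdot D\varphi+\varphi B)\,dx=0
\qquad\text{for all }\varphi\in\Lip_0(O).
\end{equation}
Conditions \eqref{struct} will be used only at $(x,u,\nabla u)$.

The Poincar\'e inequality, with $\gb\ge1$, is
\begin{equation}\tag{P}\label{P}
\fint_{B(x,r)}|v-v_{B(x,r)}|\le C_1r\Big(\fint_{B(x,\gb r)}|Dv|^p\Big)^{1/p},
\qquad v\in\Lip_\loc(\Omega).
\end{equation}
The cutoff condition, with $0<\tau<1$, asks for one function
$\eta\in\Lip_0(B(x,r))$ such that
\begin{equation}\tag{C}\label{C}
0\le\eta\le1,\qquad \eta=1\text{ on }B(x,\tau r),\qquad
\int|D\eta|^p\,dx\le C_2r^{-p}|B(x,\tau r)| .
\end{equation}

\begin{rem}\label{compare}
The hypotheses of \cite{MRW2} imply \eqref{D}, \eqref{P} and \eqref{C} with the
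same $\sigma$ as there, that is, with $\nu=p\sigma'$. Indeed, \eqref{P} is assumed
there, and \eqref{C} follows from doubling and H\"older's inequality for the first
cutoff function. Inserting the cutoff function of $B(x,s)$ into their Sobolev
inequality on $B(x,r)$ gives $\theta^{1/(p\sigma)}\le C(r/s)\theta^{1/p}$ for
$\theta=|B(x,s)|/|B(x,r)|$. This is \eqref{D} with $\nu=p\sigma'$. In particular,
the restrictions in \cite{MRW2} that involve a separate doubling exponent are not
needed.
\end{rem}

\begin{rem}
Condition \eqref{C} cannot be omitted. For $n=p=2$, Euclidean balls and
$Q=\operatorname{diag}(1,t^2)$, conditions \eqref{D} and \eqref{P} hold uniformly
in $t\ge1$. But $\exp(tx_1)\cos x_2$ solves $\dv(Q\nabla u)=0$, so the Harnack
constant near the origin is unbounded in $t$.
\end{rem}

\section{Harnack's Inequality}

\subsection{Standing Assumptions}
Except in Theorem \ref{converse}, we assume \eqref{D}, \eqref{P} and \eqref{C} for
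small balls, and we fix $q\in(\nu,\infty]$. A constant is \emph{structural} if it
depends only on $p,q,\psi,a,\kappa,\nu,\gb,\tau,C_0,C_1,C_2$. The letter $C$
denotes such constants unless stated otherwise.

A constant $C_*=C_*(\kappa,\gb,\tau)$ is fixed in Section \ref{secsob}. We take
$x_0\in\Omega$ and $r>0$ such that $B_*=B(x_0,C_*r)\Subset\Omega$ and the three
hypotheses hold for all balls with center in $B_*$ and radius at most
$2\kappa C_*r$. No other balls are used. We write
\[
\|v\|_{s,E}=\Big(\frac1{|B_*|}\int_E|v|^s\,dx\Big)^{1/s},\qquad
\|v\|_s=\|v\|_{s,B_*}.
\]

\subsection{Main Results}
The basic estimate covers general exponents. In it the coefficients are weighted
by powers of the solution.

\begin{pro}\label{core}
Let $\gamma,\delta>1$, $1<\psi<p+1$ and $k>0$. Let $u$ be a weak solution in
$B_*$, and put $\bar u=|u|+k$,
\begin{align*}
\bar b&=b\bar u^{\gamma-p}+e\bar u^{1-p},&
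\bar c&=(c\bar u^{\psi-p})^{1/(p+1-\psi)},\\
\bar d&=d\bar u^{\delta-p}+f\bar u^{1-p},&
\bar h&=h\bar u^{\gamma-p}+g\bar u^{-p},
\end{align*}
\[
Z=1+\big(r^{p-1}\|\bar b\|_{\nu/(p-1)}\big)^{1/p}+r\|\bar d\|_{q/p}^{1/p}
+r\|\bar h\|_{q/p}^{1/p}+Z_c .
\]
Here $Z_c=r\|\bar c\|_q$. If $\psi\ge p$, one may instead take
$Z_c=(r\|\bar c\|_\nu)^\nu$. If $Z<\infty$, then $u$ is bounded in $B(x_0,r)$. If
in addition $u\ge0$ in $B_*$, then
\[
\sup_{B(x_0,r)}\bar u\le\exp(CZ)\inf_{B(x_0,r)}\bar u .
\]
\end{pro}

In the next three theorems $\gamma=\delta=p$. We put
\begin{align*}
k&=\big(r^{p-1}\|e\|_{\nu/(p-1)}\big)^{1/(p-1)}
+\big(r^p\|f\|_{q/p}\big)^{1/(p-1)}+r\|g\|_{q/p}^{1/p},\\
M&=1+\big(r^{p-1}\|b\|_{\nu/(p-1)}\big)^{1/p}+r\|d\|_{q/p}^{1/p}
+r\|h\|_{q/p}^{1/p},
\end{align*}
and consider the inequality
\begin{equation}\label{harnack}
\sup_{B(x_0,r)}(u+k)\le H\inf_{B(x_0,r)}(u+k).
\end{equation}
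All norms that occur in a statement are assumed finite.

\begin{thm}[Harnack's inequality, when $\psi=p$]\label{main}
Every nonnegative weak solution in $B_*$ satisfies \eqref{harnack} with
\begin{enumerate}
\item[(i)] $H=\exp\big(C(M+r\|c\|_q)\big)$ if $c\in L^q$;
\item[(ii)] $H=\exp\big(C(M+(r\|c\|_\nu)^\nu)\big)$ if $c\in L^\nu$;
\item[(iii)] $H=\exp\big(C(1+r\|c\|_\nu)\big)$ if $c\in L^\nu$ and
$b=d=e=f=g=h=0$.
\end{enumerate}
\end{thm}

For $p\le\psi\le p+1-1/\sigma$, define $\CC_0\in[\nu,\infty]$ by
\begin{equation}\label{C0}
\frac1{\CC_0}=\frac{p+1-\psi}{\nu}-\frac{\psi-p}{p\sigma}
=\frac{\sigma(p+1-\psi)-1}{p\sigma}.
\end{equation}
In \cite{MRW2} it is assumed that $c\in L^\CC$ for some $\CC>\CC_0$.

\begin{thm}[Harnack's inequality, when $\psi>p$]\label{superlinear}
Let $p<\psi\le p+1-1/\sigma$ and $\CC_0\le\CC\le\infty$. Let $u$ be a nonnegative
weak solution in $B_*$, and put
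\[
\Gamma=r\Big(\|c\|_\CC\,(\|u\|_{p\sigma}+k)^{\psi-p}\Big)^{1/(p+1-\psi)}.
\]
Then \eqref{harnack} holds with $H=\exp\big(C(M+\Gamma^\nu)\big)$. If
$\CC>\CC_0$, it holds with
\[
H=\exp(CM)\,(1+\Gamma)^C,
\]
where $C$ now depends also on $\CC$.
\end{thm}

\begin{thm}[Continuity]\label{holder}
Let $p\le\psi\le p+1-1/\sigma$. Suppose that $c\in L^{\CC_0}_\loc(\Omega)$, that
$b,e\in L^{\nu/(p-1)}_\loc(\Omega)$, and that $d,f,g,h\in L^{q/p}_\loc(\Omega)$.
Then every weak solution in $\Omega$ has a continuous representative. If
$b,e\in L^{q/(p-1)}_\loc(\Omega)$, this representative is locally H\"older
continuous with respect to $\rho$. The H\"older exponent is structural, so it
depends neither on $u$ nor on $b,c,d,e,f,g,h$.
\end{thm}

\subsection{Optimality}\label{secopt}
Harnack's inequality for Poisson's equation alone already forces \eqref{D} and
\eqref{P}.

\begin{thm}\label{converse}
Assume only \eqref{C}, for small balls. The following are equivalent.
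\begin{enumerate}
\item[(i)] Conditions \eqref{D}, for some $\nu$, and \eqref{P} hold for small
balls.
\item[(ii)] There are $q\in(p,\infty)$ and $C_*,H>1$ such that, for small balls
$B(x_0,r)$ and all bounded $f$, every bounded nonnegative weak solution of
\begin{equation}\label{poisson}
-\dv\big(|Du|^{p-2}Q\nabla u\big)=f
\end{equation}
in $B_*=B(x_0,C_*r)$ satisfies
\[
\sup_{B(x_0,r)}u\le H\Big(\inf_{B(x_0,r)}u+(r^p\|f\|_{q/p})^{1/(p-1)}\Big).
\]
\end{enumerate}
\end{thm}

The constants and exponents are sharp even in the Euclidean case.

\begin{pro}\label{examples}
Let $Q=I$, $\rho(x,y)=|x-y|$ and $p<n=\nu$. Let $x_0=0$, $r=1$, and let
$B_*=B(0,R)$ for any fixed $R>1$.
\begin{enumerate}
\item[(a)] In Theorem \ref{main}(i) and (iii), none of the terms involving
$b,c,d,h$ can be replaced by a function of smaller order of the same norm.
\item[(b)] The same is true of the term $(r\|c\|_\nu)^\nu$ in Theorem
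\ref{main}(ii), even if the only other nonzero coefficient is a fixed constant
$f$, or a fixed constant $d$.
\item[(c)] For $\psi=p$, Harnack's inequality can fail when $c\in L^s$ for all
$s<\nu$. Its constant cannot be bounded in terms of $\|d\|_{\nu/p}$, or of
$\|h\|_{\nu/p}$.
\item[(d)] For $p<\psi\le p+1-1/\sigma$ and constant $c$, the ratio
$\sup u/\inf u$ can grow like $\|u\|_{p\sigma}$. For $\psi>p+1-1/\sigma$ and
constant $c$, there are unbounded weak solutions.
\end{enumerate}
\end{pro}

Thus power growth in Theorem \ref{superlinear} cannot be avoided. We do not
determine the best power, nor the best constant when $\psi>p$ and $\CC=\CC_0$.

\section{Some Calculus for Degenerate Sobolev Spaces}

We call an element $\varphi$ compactly supported if both $\varphi$ and $D\varphi$
vanish outside a compact set.

\begin{lem}\label{calc}
Let $O\Subset\Omega$ be open and $W=W^{1,p}_Q(O)$.
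\begin{enumerate}
\item[(i)] If $v=(v_1,\dots,v_m)\in W^m$ and $G\in C^1(\R^m)$ has bounded
gradient, then $G(v)\in W$ with $DG(v)=\sum_i\partial_iG(v)Dv_i$.
\item[(ii)] If $v,\eta\in W$, $\eta$ is bounded and $vD\eta\in L^p$, then
$\eta v\in W$ with $D(\eta v)=\eta Dv+vD\eta$.
\item[(iii)] Let $v\in W$, and let $G:\R\to\R$ be Lipschitz and $C^1$ outside a
finite set $S$. If $\theta\in L^\infty(O)$ and $\theta=G'(v)$ where $v\notin S$,
then $(G(v),\theta Dv)\in W$.
\item[(iv)] If \eqref{weak} holds with $\tilde A\in L^{p'}_\loc(O)$ and
$B\in L^1_\loc(O)$, then it holds for all bounded, compactly supported
$\varphi\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take locally Lipschitz approximations that converge a.e.\ and use
dominated convergence. For bounded $v$, (ii) is a case of (i). In general apply
this case to $j\tanh(v/j)$ and let $j\to\infty$.

For (iii), mollifying $G$ and passing to a subsequence gives the claim for one
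admissible $\theta$. So it suffices to show that
$(0,\theta\chi_{\{v=s\}}Dv)\in W$ for all $s\in\R$ and $\theta\in L^\infty$. For
$\theta=1$ this pair is the limit of $j^{-1}\arctan(j(v-s))$. For general
$\theta$, multiply by functions in $C_0^\infty(O)$ that converge to $\theta$
boundedly a.e., and use (ii).

For (iv), take Lipschitz approximations of $\varphi$. Compose them with a bounded
$C^1$ function that is the identity near the range of $\varphi$, and multiply
them by a fixed smooth cutoff function equal to $1$ near the support of
$\varphi$. Along a subsequence they converge to $\varphi$ in $W$ and boundedly
a.e.
\end{proof}

In (iii) we take $\theta=0$ where $v\in S$, unless another choice is specified.
We also use the following standard fact \cite[Lemma 6.1]{Gi}. If $\phi\ge0$ is
bounded on $[t_0,t_1]$, then
\begin{equation}\label{iter}
\begin{gathered}
\phi(t)\le\tfrac12\phi(t')+L(t'-t)^{-m}\ \text{ for all }t_0\le t<t'\le t_1\\
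\text{implies}\qquad \phi(t_0)\le C(m)L(t_1-t_0)^{-m}.
\end{gathered}
\end{equation}

\section{The Sobolev and Cutoff Inequalities}\label{secsob}

We first normalize. Replace $\rho,Q,\tilde A,B$ by
$\rho/r,\,r^2Q,\,r^{p-1}\tilde A,\,r^pB$. This multiplies $b,e$ by $r^{p-1}$,
multiplies $d,f,g,h$ by $r^p$, and multiplies $c$ by $r^{p+1-\psi}$. So we may
assume $r=1$. Through Section \ref{secthms}, integrals are taken with respect to
$d\mu=dx/|B_*|$, and $W=W^{1,p}_Q(B_*)$.

By a theorem of Mac\'ias and Segovia \cite{MS}, there are $\beta,C_\kappa\ge1$,
depending only on $\kappa$, and a metric $\varrho$ with
$\rho/C_\kappa\le\varrho^\beta\le\rho$. Denote its balls by $\Delta(x,s)$ and put
$U_t=\Delta(x_0,t)$, so that $B(x_0,1)\subset U_1$. Fix $\lambda\ge2$ with
$\lambda^\beta\ge C_\kappa\max\{\gb,1/\tau\}$, and let
\[
T=3\lambda^2,\qquad C_*=C_\kappa(30\lambda T)^\beta .
\]
For $\Delta=\Delta(x,s)$ with $x\in U_T$ and $s\le10T$, our hypotheses give
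\begin{gather}
\mu(2\Delta)\le C\mu(\Delta),\qquad \mu(\Delta)\ge C^{-1}s^{\beta\nu},\label{D'}\\
\fint_\Delta|v-v_\Delta|\le Cs^\beta\Big(\fint_{\lambda\Delta}|Dv|^p\Big)^{1/p}
\qquad(v\in W),\label{P'}
\end{gather}
and a function $\eta_\Delta\in\Lip_0(\lambda\Delta)$ with
\begin{equation}\label{C'}
0\le\eta_\Delta\le1,\qquad\eta_\Delta=1\text{ on }\Delta,\qquad
\int|D\eta_\Delta|^p\le Cs^{-\beta p}\mu(\Delta).
\end{equation}
By \eqref{D'}, Lebesgue's differentiation theorem and the weak type $(1,1)$
maximal inequality hold for these balls. In the next two lemmas,
$1\le t<t'\le T$, $\ell=t'-t$, and $z\in W$ is nonnegative.

\begin{lem}\label{sob}
$\|z\|_{p\sigma,U_t}\le C\|Dz\|_{p,U_{t'}}+C\ell^{-\beta}\|z\|_{p,U_{t'}}$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let
\[
v_j=\min\{(2^{-j}z-1)_+,1\},\qquad
G_j=(|Dv_j|^p+\ell^{-\beta p}v_j^p)\chi_{U_{t'}},\qquad I_j=\int G_j .
\]
Let $x\in U_t$ be a Lebesgue point of $v_j$ with $v_j(x)=1$, and let
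$s_i=2^{-i}\ell$. Apply \eqref{P'} to the balls $\Delta(x,s_i/\lambda)$ and
telescope. Then split the sum at an arbitrary $s>0$ and use \eqref{D'}:
\[
1\le C\sum_{i\ge0}s_i^\beta\Big(\fint_{\Delta(x,s_i)}G_j\Big)^{1/p}
\le Cs^\beta\big(\mathcal MG_j(x)\big)^{1/p}+Cs^{\beta(1-\nu/p)}I_j^{1/p}.
\]
Here $\mathcal M$ is the centered maximal operator over radii at most $\ell$. In
particular $I_j>0$ if such an $x$ exists. Choosing $s$ so that the last term is
$1/2$ gives $\mathcal MG_j(x)\ge C^{-1}I_j^{-p/(\nu-p)}$. The weak type
inequality now yields $\mu(U_t\cap\{z\ge2^{j+1}\})\le CI_j^\sigma$. Therefore
\[
\|z\|_{p\sigma,U_t}^p\le C\Big(\sum_j2^{jp\sigma}I_j^\sigma\Big)^{1/\sigma}
\le C\sum_j2^{jp}I_j\le C\int_{U_{t'}}(|Dz|^p+\ell^{-\beta p}z^p).\qedhere
\]
\end{proof}

The next lemma replaces the nested sequences of cutoff functions in \cite{MRW2}.
Its cutoff function is allowed to depend on $z$. Put $\omega=\beta p'$.

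\begin{lem}\label{cut}
For each $\theta\in(0,1]$ there is $\eta\in W$, compactly supported in $U_{t'}$,
such that $0\le\eta\le1$, $\eta=1$ on $U_t$, and
\[
\|zD\eta\|_p\le\theta\|Dz\|_{p,U_{t'}}+C(\theta\ell)^{-\omega}\|z\|_{p,U_{t'}} .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\pi(x)=(\varrho(x,x_0)-t)_+$. We construct $\hat z\in W$ that
equals $z$ on $U_t$, vanishes where $\pi\ge\ell/3$, and satisfies
\begin{equation}\label{blend}
\|D\hat z\|_p\le C\|Dz\|_{p,U_{t'}}+C\ell^{-\beta}\|z\|_{p,U_{t'}} .
\end{equation}
For $0<\varepsilon<\ell/4$ let $R(x)=\max\{\varepsilon,\pi(x)\}/(8\lambda^2)$.
This function is Lipschitz for $\varrho$, with constant $1/(8\lambda^2)$. Choose a
maximal family of points $x_i\in U_{t+\ell/2}$ for which the balls
$\Delta(x_i,R_i/3)$, $R_i=R(x_i)$, are disjoint. The family is finite, and by
maximality the balls $\Delta_i=\Delta(x_i,R_i)$ cover $U_{t+\ell/2}$. The balls
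$4\lambda^2\Delta_i$ lie in $U_{t'}$. On each of them $R$ lies between $R_i/2$
and $3R_i/2$, so they have bounded overlap by \eqref{D'}.

Write $i\sim j$ if $\lambda\Delta_i$ meets $\Delta_j$. In that case
$R_j/2\le R_i\le2R_j$ and $\Delta_i\subset4\lambda\Delta_j$. For each $j$ there
are at most $C$ such $i$.

Let $\eta_i=\eta_{\Delta_i}$. Put $z_i=z_{\Delta_i}$ if $\pi(x_i)<\ell/4$, and
$z_i=0$ otherwise. On $U_{t+\ell/2}$, where $\sum_i\eta_i\ge1$, define
\[
\hat z_\varepsilon=\frac{\sum_iz_i\eta_i}{\sum_i\eta_i}.
\]
This function vanishes where $\pi\ge\ell/3$, so its extension by zero is
Lipschitz. On $\Delta_j$ we have
\[
0\le\hat z_\varepsilon\le C\fint_{4\lambda\Delta_j}z,\qquad
|D\hat z_\varepsilon|\le2\max_{i\sim j}|z_i-z_j|\sum_{i\sim j}|D\eta_i| .
\]
If $z_i$ and $z_j$ are both averages, we estimate their difference by \eqref{P'}
on $4\lambda\Delta_j$. If one of them was set equal to zero, then
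$R_j\ge\ell/C$ and $|z_i-z_j|\le C\fint_{4\lambda\Delta_j}z$. Together with
\eqref{C'}, this gives
\[
\int_{\Delta_j}|D\hat z_\varepsilon|^p
\le C\int_{4\lambda^2\Delta_j}(|Dz|^p+\ell^{-\beta p}z^p).
\]
Summing over $j$ shows that $\hat z_\varepsilon$ satisfies \eqref{blend} and is
bounded in $W$. As $\varepsilon\to0$, $\hat z_\varepsilon\to z$ at the Lebesgue
points of $z$ in $U_t$. Since $W$ is reflexive, we may take for $\hat z$ a weak
limit point.

\emph{Step 2.} If $z=0$ a.e.\ in $U_{t'}$, any smooth cutoff function proves the
lemma. Otherwise we may replace $z$ by $z+\|z\|_{p,U_{t'}}$, and so assume
$\inf z>0$. Fix a nondecreasing $G\in C^1(\R)$ with $G=0$ on $(-\infty,0]$ and
$G=1$ on $[1,\infty)$. By Lemma \ref{calc}(i), $\eta=G(\hat z/z)\in W$. We have
$\eta=1$ and $D\eta=0$ on $U_t$, and both $\eta$ and $D\eta$ vanish where
$\pi\ge\ell/3$. Moreover $|zD\eta|\le C(|D\hat z|+|Dz|)$. Hence $\|zD\eta\|_p$ is
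bounded by the right side of \eqref{blend}.

\emph{Step 3.} Divide $[t,t']$ into $m$ equal intervals, apply Step 2 to each,
and let $\eta$ be the mean of the $m$ resulting functions. Their gradients live
on disjoint annuli, so
\[
\|zD\eta\|_p\le Cm^{-1/p'}\big(\|Dz\|_{p,U_{t'}}
+(m/\ell)^\beta\|z\|_{p,U_{t'}}\big).
\]
It remains to take $m=\lceil(C/\theta)^{p'}\rceil$.
\end{proof}

\section{The Proof of Proposition \ref{core}}

Fix a small structural constant $\epsilon\le\min\{1,p-1\}/(4a)$. It is restricted
further in the proof of Lemma \ref{sub}. By \emph{data} we mean nonnegative
functions $\bar b\in L^{\nu/(p-1)}$, $K\in L^\nu$ and $V\in L^q$ on $B_*$. Given
data, put
\[
N=2+\|\bar b\|_{\nu/(p-1)}^{1/p}+\|V\|_q,\qquad\K=\|K\|_\nu,\qquad
\Lambda=2N\exp(\K^\nu).
\]
We call a positive $z\in W$ a \emph{subsolution} if there is a measurable vector
field $\bA$ such that
\begin{gather}
\bA\cdot Dz\ge a^{-1}|Dz|^p-V^pz^p,\qquad
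|\bA|\le a|Dz|^{p-1}+\bar bz^{p-1},\label{S1}\\
\int\bA\cdot D\varphi\le\int\varphi\Big(\epsilon\frac{|Dz|^p}{z}+K|Dz|^{p-1}
+V^pz^{p-1}\Big)\label{S2}
\end{gather}
for all bounded nonnegative $\varphi\in W$ with compact support in $U_T$. We call
$z$ a \emph{supersolution} if the same holds with $-\int\bA\cdot D\varphi$ on the
left of \eqref{S2}. By Lemma \ref{sob} and H\"older's inequality,
$\bA\in L^{p'}(U_t)$ for $t<T$. By truncation, therefore, $\varphi$ need not be
bounded.

\begin{lem}\label{sub}
If $z$ is a subsolution and $0<s\le1$, then
\[
\sup_{U_2}z\le\Lambda^C\|z\|_{p,U_3},\qquad
\sup_{U_1}z\le\Lambda^{C}\|z\|_{s,U_2},
\]
where the second constant depends also on $s$.
\end{lem}

\begin{proof}
Let $\alpha\ge1$ and $L>0$. Let $F(\xi)=\xi^\alpha$ on $[0,L]$, and continue $F$
beyond $L$ by its tangent line. Then $F$ is convex and $F\le\xi F'\le\alpha F$.
Put $y=F(z)\in W$. Fix $1\le t<t'\le3$, let $\ell=t'-t$, and let $\eta$ be given
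by Lemma \ref{cut} for the function $y$, with $\theta$ to be chosen. Put
$Y=\|yD\eta\|_p$ and
\[
R=\alpha\|V\eta y\|_p+\alpha\Big(\int\bar b\,(\eta y)^{p-1}y|D\eta|\Big)^{1/p}
+Y+\|\eta y\|_p .
\]

\emph{Step 1: slicing.} The measure $K^\nu d\mu$ has no atoms. Hence there are
$m\le1+(\K/\epsilon)^\nu$, levels $0=s_0\le s_1\le\dots\le s_m=\infty$, and a
partition $E_1,\dots,E_m$ of $B_*$ such that
\[
s_{i-1}\le z\le s_i\ \text{ on }E_i,\qquad\|K\|_{\nu,E_i}\le\epsilon .
\]
(Take the $s_i$ to be quantiles of $z$, and split the sets $\{z=s_i\}$ if
necessary.) Define
\[
y_i=\int_0^z\chi_{[s_{i-1},s_i]}F'\,d\xi,\qquad
\phi_i=\int_0^z\chi_{[s_{i-1},s_i]}(F')^p\,d\xi .
\]
By Lemma \ref{calc}(iii), these belong to $W$ with $Dy_i=\chi_{E_i}Dy$ and
$D\phi_i=\chi_{E_i}F'(z)^pDz$. They vanish on $E_j$ for $j<i$. Also $y_i\le y$
and $\phi_i\le y_iF'(z)^{p-1}\le zF'(z)^p$.

Let $X_i=\|\eta Dy\|_{p,E_i}$. Lemma \ref{sob}, applied on $U_3\subset U_4$, gives
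$\|\eta y_i\|_{p\sigma}\le C(X_i+R)$. Since $1/\nu+1/p'+1/(p\sigma)=1$, it follows
that
\[
\int\eta^p\phi_iK|Dz|^{p-1}\le\sum_{j\ge i}\int_{E_j}K|\eta Dy|^{p-1}\eta y_i
\le C\epsilon(X_i+R)\sum_{j\ge i}X_j^{p-1}.
\]
Now take $\varphi=\eta^p\phi_i$ in \eqref{S2}. By \eqref{S1} and
$zF'(z)\le\alpha y$, the terms containing $V$ or $\bar b$ are at most $CR^p$. The
other term containing $D\eta$ is at most $CY\sum_{j\ge i}X_j^{p-1}$. The first
term on the right of \eqref{S2} is at most $\epsilon\sum_{j\ge i}X_j^p$. Thus
\[
X_i^p\le CR^p+C(R+\epsilon X_i)\sum_{j\ge i}X_j^{p-1}
+C\epsilon\sum_{j\ge i}X_j^p .
\]
Choose $i$ to maximize $2^iX_i$. Then $X_j\le2^{i-j}X_i$ for all $j$, and so
\[
X_i^p\le CR^p+CRX_i^{p-1}+C\epsilon X_i^p ,
\]
with $C$ independent of $\epsilon$. We fix $\epsilon$ so that $C\epsilon\le1/2$.
Then $X_i\le CR$, and hence $\sum_jX_j\le C2^mR$. By Lemma \ref{sob},
\begin{equation}\label{cacc}
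\|\eta Dy\|_p+\|\eta y\|_{p\sigma}\le\Lambda^CR .
\end{equation}

\emph{Step 2: iteration.} By H\"older's inequality,
\[
\|V\eta y\|_p\le N\|\eta y\|_{p\sigma}^{\nu/q}\|\eta y\|_p^{1-\nu/q},\qquad
\int\bar b\,(\eta y)^{p-1}y|D\eta|\le N^p\|\eta y\|_{p\sigma}^{p-1}Y .
\]
So Young's inequality turns \eqref{cacc} into
\[
\|\eta Dy\|_p+\|\eta y\|_{p\sigma}\le(\alpha\Lambda)^C(Y+\|\eta y\|_p).
\]
With this constant, take $\theta=\frac12(\alpha\Lambda)^{-C}$. Lemma \ref{cut}
gives
\[
\|Dy\|_{p,U_t}+\|y\|_{p\sigma,U_t}
\le\tfrac12\|Dy\|_{p,U_{t'}}+(\alpha\Lambda/\ell)^C\|y\|_{p,U_{t'}} .
\]
We remove the first term on the right by \eqref{iter} and let $L\to\infty$. The
result is
\[
\|z^\alpha\|_{p\sigma,U_t}\le(\alpha\Lambda/\ell)^C\|z^\alpha\|_{p,U_{t'}} .
\]
Apply this with $\alpha=\sigma^j$ and with the radii $t+2^{-j-1}\ell$ and
$t+2^{-j}\ell$, for $j\ge0$. Multiplying the resulting inequalities, we get
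\[
\sup_{U_t}z\le(\Lambda/\ell)^C\|z\|_{p,U_{t'}},\qquad1\le t<t'\le3 .
\]
This contains the first claim. For the second, insert
$\|z\|_{p,U_{t'}}\le(\sup_{U_{t'}}z)^{1-s/p}\|z\|_{s,U_2}^{s/p}$ for $t'\le2$, use
Young's inequality, and apply \eqref{iter} on $[1,2]$.
\end{proof}

\begin{lem}\label{super}
There is a structural $\alpha_0\in(0,1]$ such that every supersolution $z$ with
$\inf z>0$ satisfies
\[
\|z\|_{\alpha_0,U_2}\le\exp\big(C(N+\K^\nu)\big)\inf_{U_1}z .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the logarithmic estimate.} Put $w=\log z$, $\ba=z^{1-p}\bA$ and
$\E=\ba\cdot Dw+V^p$. By \eqref{S1},
\[
|Dw|^p\le a\E,\qquad|\ba\cdot Dw|\le\E+V^p,\qquad|\ba|\le a|Dw|^{p-1}+\bar b,
\]
and $\E$ is integrable. Let $\eta,\zeta\in W$ take values in $[0,1]$, with $\eta$
compactly supported in $U_T$. Testing with $z^{1-p}\phi$, where
$\phi=\eta^p\zeta^p$, gives
\[
(p-1)\int\phi\E\le\int\ba\cdot D\phi
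+\int\phi\big(\epsilon|Dw|^p+K|Dw|^{p-1}+pV^p\big).
\]
By Young's inequality and the choice of $\epsilon$,
\begin{equation}\label{log}
\int\eta^p\zeta^p\E\le C\int\Big(|\zeta D\eta|^p+\bar b\,|\zeta D\eta|
+\eta^p\zeta^p(K^p+V^p)+\eta^p|\ba\cdot D\zeta|\Big).
\end{equation}
Taking $\zeta=1$ and $\eta=\eta_{U_{3\lambda}}$, and using \eqref{P'}, we find
\begin{equation}\label{start}
\int_{U_{3\lambda}}\E\le C(N+\K)^p,\qquad\int_{U_3}|w-w_{U_3}|\le C(N+\K).
\end{equation}

\emph{Step 2: the levels.} Let $v$ be either of the functions $\pm(w-w_{U_3})$.
Put $t_j=2+2^{-j}$ and $\mu_j=\mu_0\vartheta^j$, where
$\vartheta=2^{-(2\omega+1)\nu}$. The structural constants $\mu_0\le1$ and $L\ge1$
are chosen below. Starting from a level $l_0$, define recursively
\[
A_j=U_{t_j}\cap\{v>l_j\},\qquad
X_j=\Big(\mu_j^{-1/\sigma}\int_{A_j}\E\Big)^{1/p},\qquad
l_{j+1}=l_j+L(1+X_j).
\]
By \eqref{start}, we can choose $l_0=C(N+\K)/\mu_0$ so that $\mu(A_0)\le\mu_0$.
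We claim that $\mu(A_j)\le\mu_j$ for all $j$.

Assume this for some $j$, and let
$\zeta=\min\{(v-l_j)_+/(l_{j+1}-l_j),1\}$. Then
\begin{equation}\label{zeta}
\|D\zeta\|_{p,U_{t_j}}\le CL^{-1}\mu_j^{1/(p\sigma)},\qquad
\|\zeta\|_{p,U_{t_j}}\le\mu_j^{1/p}
=\mu_0^{1/\nu}\,2^{-(2\omega+1)j}\mu_j^{1/(p\sigma)} .
\end{equation}
Since $\zeta=1$ on $A_{j+1}$, Lemma \ref{sob} gives
\[
\mu(A_{j+1})^{1/(p\sigma)}\le C\big(L^{-1}+\mu_0^{1/\nu}\big)\mu_j^{1/(p\sigma)} .
\]
The constant is independent of $L$ and $\mu_0$. So $\mu(A_{j+1})\le\mu_{j+1}$ if
$\mu_0$ is small and $L$ is large. This proves the claim.

\emph{Step 3: the increments.} With the same $\zeta$, take $\eta$ from Lemma
\ref{cut} for the function $\zeta$, the radii $t_{j+1}<t_j$ and $\theta=2^{-j}$.
By \eqref{zeta} and H\"older's inequality,
\[
\|\zeta D\eta\|_p\le C2^{-j}\mu_j^{1/(p\sigma)},\qquad
\|\bar b\|_{p',A_j}\le N^p\mu_j^{1/(p'\sigma)},\qquad
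\int_{A_j}V^p\le N^p\mu_j^{1/\sigma}\mu_j^{p/\nu-p/q}.
\]
Splitting $A_j$ according to whether $K^\nu>1/\mu_j$ or not, we get
\[
\int_{A_j}K^p\le\mu_j^{1/\sigma}(1+\Pi_j),\qquad\text{where}\quad
\Pi_j=\mu_j^{-1/\sigma}\int_{\{K^\nu>1/\mu_j\}}K^p .
\]
The sequence $\mu_j$ is geometric and $p+\nu/\sigma=\nu$. Summing under the
integral sign therefore gives
\begin{equation}\label{Pi}
\sum_j\Pi_j\le C\K^\nu .
\end{equation}
Finally, $|\ba\cdot D\zeta|\le L^{-1}(\E+V^p)\chi_{\{v>l_j\}}$. Insert these
bounds into \eqref{log} and divide by $\mu_{j+1}^{1/\sigma}$. For a structural
$\theta_0>0$ we obtain
\[
X_{j+1}^p\le CL^{-1}X_j^p+C\big(1+\Pi_j+N^p2^{-jp\theta_0}\big),
\]
with $C$ independent of $L$. We fix $L$ so large that $CL^{-1}\le2^{-p}$ as well.
Then
\[
X_{j+1}\le\tfrac12X_j+C\big(1+\Pi_j+N2^{-j\theta_0}\big).
\]
We have $X_0\le C(N+\K)$ by \eqref{start}, and $\K\le1+\K^\nu$. Summing and using
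\eqref{Pi}, we conclude that
\[
l_J\le C(J+N+\K^\nu)\qquad\text{for all }J\ge0 .
\]
Since $\mu(U_2\cap\{v>l_J\})\le\vartheta^J$, there is a structural
$\alpha_0\in(0,1]$ for which
\begin{equation}\label{exp}
\|\exp v\|_{\alpha_0,U_2}\le\exp\big(C(N+\K^\nu)\big).
\end{equation}

\emph{Step 4.} The function $1/z$ is a subsolution with the field
$-z^{2-2p}\bA$ and the data $(\bar b,K,CV)$. Indeed, \eqref{S1} is immediate. To
get \eqref{S2}, test with $z^{2-2p}\varphi$ and use
$-2(p-1)z^{1-2p}\bA\cdot Dz\le2(p-1)V^pz^{1-p}$. By Lemma \ref{sub},
$\sup_{U_1}(1/z)\le\Lambda^C\|1/z\|_{\alpha_0,U_2}$. Multiplying the two cases of
\eqref{exp} bounds $\|z\|_{\alpha_0,U_2}\|1/z\|_{\alpha_0,U_2}$ by
$\exp(C(N+\K^\nu))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
For $l>0$ write $c_l=(cl^{\psi-p})^{1/(p+1-\psi)}$. Then
$c|\xi|^{\psi-1}=l^{p-1}c_l^{p+1-\psi}(|\xi|/l)^{\psi-1}$. Distinguishing whether
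$c_l$ is small compared with $|\xi|/l$, we get
\begin{align}
c|\xi|^{\psi-1}&\le\epsilon|\xi|^p/l+Cc_l^p\,l^{p-1}&&(1<\psi<p+1),\label{Y1}\\
c|\xi|^{\psi-1}&\le\epsilon|\xi|^p/l+Cc_l|\xi|^{p-1}&&(p\le\psi<p+1).\label{Y2}
\end{align}
We use these with $l=\bar u$, so that $c_l=\bar c$. For the first choice of $Z_c$
let $K=0$ and $V^p=\bar d+\bar h+C\bar c^p$. For the second let $K=C\bar c$ and
$V^p=\bar d+\bar h$. In both cases $N+\K^\nu\le CZ$, and
\begin{equation}\label{red}
\begin{gathered}
\tilde A\cdot Du\ge a^{-1}|Du|^p-V^p\bar u^p,\qquad
|\tilde A|\le a|Du|^{p-1}+\bar b\bar u^{p-1},\\
|B|\le\epsilon|Du|^p/\bar u+K|Du|^{p-1}+V^p\bar u^{p-1}.
\end{gathered}
\end{equation}
By Lemma \ref{sob}, $\tilde A\in L^{p'}_\loc(U_T)$ and $B\in L^1_\loc(U_T)$. So
Lemma \ref{calc}(iv) applies in $U_T$.

Let $G(s)=k+\int_0^s\min\{\xi_+/k,1\}^{1/(p-1)}d\xi$, and put $z=G(u)$ and
$\bA=G'(u)^{p-1}\tilde A$. On $\{u>0\}$ we have $\bar u/2\le z\le\bar u$.
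Elsewhere $\bA=Dz=0$. Testing \eqref{weak} with $G'(u)^{p-1}\varphi$ gives
\[
\int\bA\cdot D\varphi=-\int\varphi\Big(G'(u)^{p-1}B
+k^{-1}\chi_{\{0<u<k\}}\tilde A\cdot Du\Big).
\]
On $\{0<u<k\}$,
\[
\epsilon|Du|^p/\bar u-k^{-1}\tilde A\cdot Du\le2V^p\bar u^{p-1},
\]
while on $\{u\ge k\}$ we have $Dz=Du$. Hence $z$ is a subsolution with data
$(C\bar b,K,CV)$. The same holds for $G(-u)$, so $u$ is bounded in $U_2$ by Lemma
\ref{sub}.

Now let $u\ge0$. Then $\bar u/2\le z\le\bar u$ everywhere, and Lemma \ref{sub}
gives
\begin{equation}\label{upper}
\sup_{U_2}\bar u\le\Lambda^C\|\bar u\|_{p,U_3},\qquad
\sup_{U_1}\bar u\le\Lambda^C\|\bar u\|_{\alpha_0,U_2}.
\end{equation}
By \eqref{red}, $\bar u=u+k$ is a supersolution with $\bA=\tilde A$. Since
$\Lambda\le\exp(CZ)$, Lemma \ref{super} completes the proof.
\end{proof}

\section{The Proofs of Theorems \ref{main}, \ref{superlinear} and
\ref{holder}}\label{secthms}

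In proving \eqref{harnack} we may replace $k$ by any larger number and then pass
to the limit. So we assume $k>0$. With $r=1$, the definition of $k$ gives
\[
\|\bar b\|_{\nu/(p-1)}\le\|b\|_{\nu/(p-1)}+1,\qquad
\|\bar d\|_{q/p}\le\|d\|_{q/p}+1,\qquad
\|\bar h\|_{q/p}\le\|h\|_{q/p}+1 .
\]
Thus $Z\le CM+Z_c$. When $\psi=p$ we have $\bar c=c$, and parts (i) and (ii) of
Theorem \ref{main} follow from Proposition \ref{core}. Part (iii) is proved at
the end of this section.

\begin{proof}[Proof of Theorem \ref{superlinear}]
Let $L=\|u\|_{p\sigma}+k$. H\"older's inequality and \eqref{C0} give
$\|\bar c\|_\nu\le\Gamma$, so the first claim follows from Proposition
\ref{core}.

Suppose that $\CC>\CC_0$. After decreasing $q$, in a way that depends on $\CC$,
we also have $\|\bar c\|_q\le\Gamma$. Then \eqref{upper} holds with $K=0$ and
$\Lambda\le C(M+\Gamma)$. Put
\[
l=L(1+\Gamma)^{-(p+1-\psi)/(\psi-p)},\qquad
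\Theta(s)=l\big(1-\exp(-s/l)\big),\qquad z=\Theta(\bar u).
\]
Since $\CC\ge\nu/(p+1-\psi)$, the choice of $l$ gives $\|c_l\|_\nu\le1$. Let
$\bA=\Theta'(\bar u)^{p-1}\tilde A$. Test \eqref{weak} with
$\Theta'(\bar u)^{p-1}\varphi$ and use \eqref{Y2} with this constant $l$:
\begin{align*}
-\int\bA\cdot D\varphi
&=\int\varphi\,\Theta'(\bar u)^{p-1}\Big(B-\frac{p-1}{l}\tilde A\cdot Du\Big)\\
&\le\int\varphi\,\Theta'(\bar u)^{p-1}\Big(Cc_l|Du|^{p-1}+\bar d\bar u^{p-1}
+\frac{p-1}{l}\bar h\bar u^p\Big).
\end{align*}
We have $s\Theta'(s)\le\Theta(s)$ and
$s^p\Theta'(s)^{p-1}\le Cl\,\Theta(s)^{p-1}$. Hence $z$ is a supersolution with
data $\bar b$, $K=Cc_l$ and $V^p=C(\bar d+\bar h)$. By Lemma \ref{super},
\[
\|z\|_{\alpha_0,U_2}\le\exp(CM)\inf_{U_1}\bar u .
\]
Next, $z\ge\frac12\min\{\bar u,l\}$, and $\bar u\le\Lambda^CL$ on $U_2$ by
\eqref{upper}. Therefore $\bar u\le2\Lambda^C(L/l)z$ on $U_2$. The second
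inequality in \eqref{upper} now gives
\[
\sup_{U_1}\bar u\le\Lambda^C(L/l)\exp(CM)\inf_{U_1}\bar u
\le\exp(CM)(1+\Gamma)^C\inf_{U_1}\bar u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
In this proof we do not normalize $r$. By Lemma \ref{sob},
$u\in L^{p\sigma}_\loc(\Omega)$. So $Z<\infty$ on small balls when $k=1$, and $u$
is locally bounded by Proposition \ref{core}. Fix a compact set $E$, and let
$|u|\le L$ near $E$.

For $x_0\in E$ and small $r$, the functions $\sup_{B_*}u-u$ and $u-\inf_{B_*}u$
are nonnegative solutions in $B_*$. Along them, \eqref{struct} holds with
$b=d=h=0$, with the same $c$, and with $e,f,g$ replaced by
\[
e+bL^{p-1},\qquad f+dL^{p-1},\qquad g+hL^p .
\]
Let $k(r)$ be the corresponding value of $k$. Uniformly for $x_0\in E$, we have
$|B_*|\to0$ as $r\to0$, and $|B_*|\ge r^\nu/C_E$ by \eqref{D}. Hence $k(r)\to0$
uniformly. If $b,e\in L^{q/(p-1)}_\loc$, then $k(r)=O(r^{1-\nu/q})$. Similarly,
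$r^{p+1-\psi}\|c\|_{\CC_0}\to0$ uniformly. For $\psi>p$ this holds because
$p+1-\psi>\nu/\CC_0$, and for $\psi=p$ by absolute continuity of the integral.

For small $r$, Theorem \ref{main}(ii) or Theorem \ref{superlinear} thus gives
\eqref{harnack} for both functions with a structural $H$. Adding the two
inequalities, we obtain
\begin{equation}\label{osc}
\osc_{B(x_0,r)}u\le\frac{H-1}{H+1}\osc_{B(x_0,C_*r)}u+2k(r).
\end{equation}
By iteration, the oscillation tends to $0$ uniformly for $x_0\in E$. If
$k(r)=O(r^{1-\nu/q})$, it is $O(r^\theta)$ with $\theta>0$ depending only on $H$,
$C_*$ and $\nu/q$. The function $x\mapsto\lim_{r\to0}\sup_{B(x,r)}u$ is the
required representative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Normalize $r=1$, and let $\K=\|c\|_\nu$. The solution $u$ is continuous in $U_T$
by Theorem \ref{holder}. Let $w=\log(u+k)$ with $k>0$ arbitrary.

For $1\le t\le2$, the maximum of $u$ over $\{\varrho(\cdot,x_0)\le t\}$ is
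attained at a point $x_t$ with $\varrho(x_t,x_0)=t$. Otherwise the set of maximum
points would be a nonempty compact subset of $U_t$. Part (ii), applied to
$\max u-u$ on small balls, would show that this set is open in $\R^n$, which is
impossible.

Let $\mathfrak m$ be the image of the measure $c^\nu d\mu$ under
$\varrho(\cdot,x_0)$. It is a measure on $\R$ of mass $\K^\nu$. By the weak type
inequality for its maximal function, there is $t\in[1,2]$ with
$\mathfrak m((t-s,t+s))\le Cs\K^\nu$ for all $s>0$. For this $t$,
\begin{equation}\label{frost}
\|c\|_{\nu,\Delta(x_t,s)}\le C\K s^{1/\nu},\qquad 0<s\le T .
\end{equation}
Let $\Delta_j=\Delta(x_t,2^{-j})$. Use \eqref{log} with $\zeta=1$,
$\eta=\eta_{\lambda\Delta_j}$, $K=c$ and $\bar b=V=0$. Together with \eqref{P'},
\eqref{D'} and \eqref{frost}, this gives
\[
\fint_{\Delta_j}|w-w_{\Delta_j}|\le C+C\|c\|_{\nu,\lambda^2\Delta_j}
\le C(1+\K2^{-j/\nu}).
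\]
Summing over $j$ and using \eqref{start}, we get
$|w_{\Delta_J}-w_{U_3}|\le C(1+J+\K)$ for every $J$.

Take $J=\lceil C+\nu\log_2(1+\K)\rceil$ with $C$ large, and apply part (ii) on the
ball $B(x_t,r')\supset\Delta_J$, where $r'=C_\kappa2^{-J\beta}$. By \eqref{D'} and
\eqref{frost}, the quantity $r\|c\|_\nu$ for this ball is at most
$C\K2^{-J/\nu}\le C$. Hence $|w(x_t)-w_{\Delta_J}|\le C$, and
\[
\sup_{U_1}w\le w(x_t)\le w_{U_3}+C(1+\K).
\]
The same argument at minimum points gives $\inf_{U_1}w\ge w_{U_3}-C(1+\K)$. Let
$k\to0$.
\end{proof}

\section{Proofs of the Results in Subsection \ref{secopt}}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (i) implies (ii). Assume (ii). We return to
Lebesgue measure and write $B_s=B(x_0,s)$. Constants may now depend on $C_*$ and
$H$.

\emph{Step 1: a Poincar\'e inequality.} Suppose that $0\le u\le1$ solves
\eqref{poisson} in a small ball $B_R$, with $|f|\le R^{-p}$. Then \eqref{osc}
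holds for $r\le R/C_*$ with $k(r)=(r/R)^{p'}$. So there is
$\varepsilon=\varepsilon(p,C_*,H)\in(0,1)$ such that the oscillation of $u$ on
$B'=B_{\varepsilon R}$ is at most $1/2$.

Given a Lipschitz function $v$ with $0\le v\le1$, minimize
\[
\int_{B_R}\big(R^p|Du|^p+|u-v|^p\big)\,dx
\]
over $W^{1,p}_Q(B_R)$. By convexity a minimizer exists, and by truncation we may
take $0\le u\le1$. It solves \eqref{poisson} with $f=R^{-p}|v-u|^{p-2}(v-u)$.
Hence either $u\ge1/4$ on $B'$ or $u\le3/4$ on $B'$. Comparing $u$ with the
competitor $v$, we get
\[
\min\big\{|B'\cap\{v=0\}|,\,|B'\cap\{v=1\}|\big\}
\le4^p\int_{B_R}|u-v|^p\le4^pR^p\int_{B_R}|Dv|^p .
\]
Let $w\in\Lip_\loc(\Omega)$ have median $m$ on $B'$. Apply the last inequality to
$v=\min\{(2^{-j}(w-m)_\pm-1)_+,1\}$, for which the minimum is
$|B'\cap\{v=1\}|$. Multiply by $2^{jp}$ and sum over $j\in\mathbb Z$. This gives
\begin{equation}\label{PP}
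\int_{B_{\varepsilon R}}|w-m|^p\le CR^p\int_{B_R}|Dw|^p .
\end{equation}
So \eqref{P} will follow from \eqref{D}.

\emph{Step 2: a capacity estimate.} Suppose that $|B_r|\ge2|B_{r/2}|$. Let
$\eta\in\Lip_0(B_{r/2})$ satisfy $0\le\eta\le1$, and let $\eta=1$ on a set $E$ of
positive measure. We claim that
\begin{equation}\label{cap}
\Big(\frac{|E|}{|B_r|}\Big)^{1-p/q}\le\frac{Cr^p}{|B_r|}\int|D\eta|^p .
\end{equation}
Let $\iota$ be any number larger than $r^p|B_r|^{-1}\int|D\eta|^p$. It suffices to
bound the left side of \eqref{cap} by $C\iota$, and we may assume $\iota\le1$. Put
$O=B_*\setminus B_{r/2}$ and $L=2^p\iota|B_r|/|E|$, and minimize
\[
\int_{B_*}\big(r^p|Du|^p+\chi_O|u|^p+L\chi_E|u-1|^p\big)\,dx
\]
over $W^{1,p}_Q(B_*)$. Minimizing sequences can be truncated, so there is a
minimizer with $0\le u\le1$. It solves \eqref{poisson} with
$r^p|f|\le\chi_Ou^{p-1}+L\chi_E$. Comparison with $\eta$ shows that the minimum is
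at most $\iota|B_r|$. It follows that
\[
\sup_Eu\ge\tfrac12,\qquad\inf_{B_r}u^p\le2\iota,\qquad\fint_{B_*}\chi_Ou^p\le\iota .
\]
Since $0\le u\le1$, the last bound gives
$\|\chi_Ou^{p-1}\|_{q/p}\le\iota^\theta$ for some
$\theta=\theta(p,q)\in(0,1/p']$. Thus (ii) yields
\[
1\le C\iota^\theta+C\iota\,\big(|E|/|B_r|\big)^{p/q-1}.
\]
One of the two terms on the right is at least $1/2$. In either case \eqref{cap}
follows.

\emph{Step 3: doubling.} If $|B_r|\ge2|B_{r/2}|$, apply \eqref{cap} with
$E=B_{\tau r/2}$ and with the function $\eta$ given by \eqref{C} for $B_{r/2}$.
The right side is at most $C|E|/|B_r|$, so $|B_r|\le C|E|$. In all cases,
therefore, $|B_r|\le C|B_{r/2}|$. Iterating this inequality gives \eqref{D}.
\end{proof}

\begin{rem}
For the implication from (ii) to (i), one can replace \eqref{C} by the cutoff
hypothesis of \cite{MRW2} with $s^*>q$, using the iteration of Korobenko,
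Maldonado and Rios \cite{KMR}. That hypothesis provides
$\eta_j\in\Lip_0(B_{r/2})$ with values in $[0,1]$, equal to $1$ on $B_{\tau r/2}$
and on $\supp\eta_{j+1}$, such that
$(\fint_{B_{r/2}}|D\eta_j|^{s^*})^{1/s^*}\le C^j/r$. Let
$v_j=|\supp\eta_j|/|B_r|$. If $|B_r|\ge2|B_{r/2}|$, then \eqref{cap} and
H\"older's inequality give $v_{j+1}^{1-p/q}\le C^jv_j^{1-p/s^*}$. Since $v_j$ does
not tend to $0$, this forces $v_1\ge1/C$, and doubling follows.
\end{rem}

\begin{proof}[Proof of Proposition \ref{examples}]
It suffices to specify $A$ and $B$ along the solution. At all other points
$(x,z,\xi)$ one may put $A=|\xi|^{p-2}\xi$ and $B=0$. Unless stated otherwise,
$A=|\nabla u|^{p-2}\nabla u$ and $B=\Delta_pu$. Coefficients that are not
mentioned are zero, and constants may depend on $R$.

(a) Let $u=\exp(tx_1)$, so that $\sup u/\inf u=\exp(2t)$ on $B(0,1)$. Since
$\Delta_pu=(p-1)t^pu^{p-1}$, conditions \eqref{struct} hold with $c=(p-1)t$, and
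also with $d=(p-1)t^p$. With $A=B=0$ they hold with $h=t^p$. Finally, the field
\[
A=t^{p-1}u^{p-1}\big(1,\,-(p-1)tx_2,\,0,\dots,0\big)
\]
has zero divergence, and $\nabla u\cdot A=|\nabla u|^p$. For this field and $B=0$,
conditions \eqref{struct} hold with $b=(p-1)Rt^p$. In each case the corresponding
term in Theorem \ref{main} is a constant multiple of $t$.

(b) For $0<\varepsilon<1/2$ define the continuous function
\[
\phi(s)=\begin{cases}
s,& s\le\varepsilon^3\text{ or }s\ge\varepsilon,\\
\varepsilon^3(s/\varepsilon^3)^{3p},&\varepsilon^3\le s\le\varepsilon^2,\\
\varepsilon\,(s/\varepsilon)^{2-3p},&\varepsilon^2\le s\le\varepsilon,
\end{cases}
\]
and let $u(x)=1+\int_{|x|}^R\phi^{1/(p-1)}ds$. Then $|\nabla u|^{p-1}=\phi$ and
$-\Delta_pu=\phi'+(n-1)\phi/s$ at $s=|x|$. So \eqref{struct} holds with
\[
c=(3p+n)|x|^{-1}\chi_{\{\varepsilon^3<|x|<\varepsilon\}}
\]
and with either $f=n$ or $d=n$. Here $\|c\|_n^n=C\log(1/\varepsilon)$. Since
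$\phi(\varepsilon^2)^{1/(p-1)}=\varepsilon^{-3}$, we have
$u(0)\ge(C\varepsilon)^{-1}$. On the other hand, $u\le C$ for $|x|\ge1/2$. Hence
$H\ge C^{-1}\exp(\|c\|_n^n/C)$.

(c) The function $u=|x|^2$ satisfies \eqref{struct} with $c=C/|x|$ and vanishes at
the origin. The functions $u=(\varepsilon^{p'}+|x|^{p'})^{(p-n)/p}$ solve
$-\Delta_pu=du^{p-1}$ with $d=C\varepsilon^{p'}(\varepsilon^{p'}+|x|^{p'})^{-p}$.
As $\varepsilon\to0$, $\|d\|_{n/p}$ stays bounded and $\sup u/\inf u\to\infty$.
Finally, the unbounded function $u=\log(2R/|x|)$ is a solution with $A=B=0$ and
$h=|\nabla u|^p/u^p\in L^{n/p}(B_*)$.

(d) Here $p+1-1/\sigma=p+p/n$. For $p<\psi\le p+p/n$, let
\[
u=1+\int_{-R}^{x_1}(\varepsilon+|s|)^{-1/(\psi-p)}\,ds .
\]
Then $|\Delta_pu|=\frac{p-1}{\psi-p}|\nabla u|^{\psi-1}$. As $\varepsilon\to0$,
$u$ stays bounded for $x_1\le-1/2$, while $\sup_{B(0,1)}u$ is comparable to
$\|u\|_{p\sigma}$ and tends to infinity.

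For $\psi>p+p/n$, choose $\theta>0$ with $1/(\psi-p)\le\theta+1<n/p$. Then
$u=|x|^{-\theta}$ belongs to $W^{1,p}(B_*)$, and
$|\Delta_pu|\le C|\nabla u|^{\psi-1}$. The distribution $\Delta_pu$ has no mass at
the origin, because $(\theta+1)(p-1)<n-1$. So $u$ is an unbounded weak solution.
\end{proof}

\end{document}
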